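\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}

\begin{document}
\title{Socle classes on the moduli of curves and isoperiodic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classes $\lambda_g$ and $\lambda_g\lambda_{g-1}$, which define the socle pairings on the moduli of curves, are studied via isoperiodic foliations. A cohomology class annihilated by either of them is shown to vanish on the regular leaves of the corresponding foliation of Torelli space. The proof rests on a theorem of the fixed part for nef line bundles. Predictions of Faber's conjecture are proven, in every genus and degree, for all tautological classes on the universal Jacobian which are nonzero on some fiber.
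\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Socle classes}
We work over $\C$ with $g\geq 2$. Chow rings have $\Q$-coefficients. Let $\E$ be the Hodge bundle on $\Mb_g$, let $\lambda_i=c_i(\E)$, and let
$$\Lambda_1=\lambda_g, \qquad \Lambda_2=\lambda_g\lambda_{g-1}.$$
The class $\Lambda_1$ vanishes on the complement of the locus $M_g^c$ of curves of compact type, and $\Lambda_2$ vanishes on the complement of $M_g$. Integration against the two classes defines the socle pairings of the tautological rings.

The Gorenstein conjectures \cite{Fa,FP} predicted that these rings behave like the algebraic cohomology of a complete subvariety of class $\Lambda_r$. In particular, multiplication by $\Lambda_r$ should be injective, and hard Lefschetz should hold. For $n>0$, Pandharipande \cite{P} proved that every nonzero element of the $\kappa$ ring of $M^c_{g,n}$ pairs nontrivially. The conjectures are now known to fail in general, both for compact type \cite{CLS,Pe} and for $M_{25}$ \cite{Pi}. Moreover, $M_g^c$ has no complete subvariety of codimension $g$ for $g\geq 3$ \cite{KS}.

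The question remains of which classes survive multiplication by $\Lambda_r$. We give a topological criterion, valid for all cohomology classes. The missing subvarieties are replaced by the leaves of a foliation.

\subsection{Isoperiodic leaves}\label{leaves}
Let $Y$ be a nonsingular projective variety with a morphism to the stack $\Mb_g$. Let $Y^\circ\subset Y$ be an open set mapping to $M_g$, with normal crossings complement. For example, $Y$ may be a nonsingular Galois cover of $\Mb_{g,n}$ \cite{BP}. Let $\V$ be the local system on $Y^\circ$ with fiber $H^1(C,\C)$.

For $r=1,2$, consider the space of tuples
$$(y,[v_1],\ldots,[v_r]),$$
where $y\in Y^\circ$ and the $v_i$ are nonzero holomorphic differentials on the curve $C_y$. A local trivialization of $\V$ defines a period map $\rho$ from this space to
$$Q_1=\PP^{2g-1} \qquad\text{or}\qquad Q_2=\{\,v_1\cup v_2=0\,\}\subset\PP^{2g-1}\times\PP^{2g-1}.$$
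The fibers of $\rho$ are the {\em isoperiodic leaves}.

Let $K$ be a finite complex. We call a continuous map $\gamma:K\to Y^\circ$ {\em $r$-isoperiodic} if
\begin{enumerate}
\item[(i)] the local system $\gamma^*\V$ is trivial,
\item[(ii)] it has nonzero flat sections $v_1,\ldots,v_r$ which are holomorphic differentials at every point of $K$,
\item[(iii)] $\rho$ is a submersion at all the points $(\gamma(k),[v_1],\ldots,[v_r])$.
\end{enumerate}
If $r=1$ and $Y^\circ\to M_g$ is smooth, then (iii) is automatic, since multiplication by $v_1$ from $H^0(\omega_C)$ to $H^0(\omega_C^2)$ is injective.

\begin{Theorem}\label{T1}
Let $\alpha\in H^*(Y,\Q)$ satisfy $\Lambda_r\cdot\alpha=0$. Then $\gamma^*\alpha=0$ for every $r$-isoperiodic map $\gamma$.
\end{Theorem}

By Poincar\'e duality, an equivalent statement is that the class of every cycle carried by $\gamma$ is divisible by $\Lambda_r$. The leaves are in general neither compact nor algebraic.

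\subsection{Nef classes}\label{nef}
Let $f:X\to B$ be a surjection of nonsingular projective varieties with connected fibers, and let $\xi$ be the pull-back of an ample class. By Deligne's theorem of the fixed part and semisimplicity, a class annihilated by $\xi^{\dim B}$ vanishes on the general fiber. Theorem \ref{T1} is derived from a version of this statement in which no fibration is present.

Let $X$ be a nonsingular projective variety, and let $X^\circ$ be the complement of a divisor $\{s=0\}$. Let $L$ be a nef line bundle on $X$ with
$$\xi=c_1(L),\qquad \xi^{\nu+1}=0.$$
Let $h_0$ be a smooth metric on $L$. Suppose $h_0e^{-\varphi}$ is a smooth metric over $X^\circ$ with semipositive Chern form $\xi_0$, and
$$\varphi=o(\log|s|)\quad\text{as } |s|\to 0.$$
A {\em box} is a local diffeomorphism
$$\Phi:U\times B\to X^\circ,$$
where $U$ is a manifold, $B$ is a ball of real dimension $2\nu$, and the kernel of $\Phi^*\xi_0$ is everywhere the tangent space of $U$.

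\begin{Theorem}\label{T2}
If $\alpha\in H^*(X,\C)$ satisfies $\xi^\nu\alpha=0$, then $\Phi^*\alpha=0$ for every box $\Phi$.
\end{Theorem}

\subsection{Gorenstein conjecture}
Let $J\to M_{g,1}$ be the universal Jacobian, and let $\pi:\mathcal{C}\to J$ be the universal curve. Let $\ell$ be the first Chern class of the universal degree 0 line bundle on $\mathcal{C}$, trivialized along the marking. The tautological ring $R^*(J)\subset A^*(J)$, studied by Yin \cite{Y}, is generated by the cotangent class $\psi$ and the classes
$$\kappa_{a,b}=\pi_*\big(c_1(\omega_\pi)^{a+1}\,\ell^{\,b}\big),\qquad a\geq -1,\ b\geq 0.$$
Besides codimension, the ring is graded by {\em level}: $\kappa_{a,b}$ has level $2a+b$, and $\psi$ has level 2. Let $\kappa_1=\kappa_{1,0}+\psi$, the restriction of an ample class on $\Mb_{g,1}$.

Since $\Lambda_2$ vanishes on the boundary, the product $\Lambda_2\cdot\alpha$ is well defined in the cohomology of a nonsingular compactification, for every $\alpha\in R^*(J)$.

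\begin{Theorem}\label{T3}
Let $\alpha\in R^*(J)$ have level $j$. Suppose the restriction of $\alpha$ to the Chow ring of some fiber of $J\to M_{g,1}$ is nonzero. Then $j\leq g-1$ and
$$\lambda_g\lambda_{g-1}\cdot\kappa_1^{\,g-1-j}\cdot\alpha\neq 0$$
in cohomology. In particular, $\kappa_1^{\,g-1-j}\alpha\neq0\in H^*(J,\Q)$.
\end{Theorem}

Theorem \ref{T3} proves the injectivity and Lefschetz predictions for these classes, with no restriction on genus or degree. The exponent $g-1-j$ is the one predicted by hard Lefschetz. For $j>0$, the hypothesis concerns homologically trivial cycles, such as the Ceresa cycle.

Theorem \ref{T3} stops short of the perfect pairing prediction in one respect. It shows that $\alpha$ pairs nontrivially with some cohomology class, but that class is not shown to be tautological. See Section \ref{further}.

\subsection{Sources}
The proof of Theorem \ref{T2} uses Schmid's norm estimates \cite{S} and the description of the K\"ahler cone as a nilpotent orbit \cite{C,CKS}. For pull-backs of ample classes, the weight filtration of $\xi$ was related to the geometry of the map by de Cataldo and Migliorini \cite{dCM}. Collapsing the leaves of a foliation is the method of adiabatic limits; see \cite{AK} for Riemannian foliations.

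Isoperiodic foliations are studied in \cite{CDF}, and were brought to bear on tautological classes by Grushevsky and Krichever \cite{GK}. The tori of Section \ref{chains} are abelian cycles of the kind used by Church and Farb \cite{CF}. Section \ref{rank} depends on the differential operator of Polishchuk \cite{Po}.

\section{Nef classes}

\subsection{Hodge norms}
We keep the notation of Section \ref{nef}. Let $N=\dim X$ and $n=N-\nu$. Fix a K\"ahler form $\eta$ on $X$.

For a K\"ahler form $\omega$, let $\|\alpha\|_\omega$ be the $L^2$ norm of the harmonic representative of $\alpha$. By Weil's formula for the Hodge star, the norm is determined by the Lefschetz decomposition and the cup product. It therefore depends only on the class of $\omega$.

\begin{Lemma}\label{L1}
If $\alpha\in H^k(X,\C)$ and $\xi^\nu\alpha=0$, then
$$\|\alpha\|^2_{\xi+\epsilon\eta}=O(\epsilon^{\,n-k+1})\quad\text{as }\epsilon\to0.$$
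\end{Lemma}

\begin{proof}
On the total cohomology $H=H^*(X,\C)$, let
$$F^p=\bigoplus_{b\leq N-p}H^{a,b}(X),\qquad W'_m=\bigoplus_{i\geq 2N-m}H^i(X).$$
Hard Lefschetz and the Hodge--Riemann relations say that $(W',F)$ is a mixed Hodge structure split over $\mathbb{R}$, and that it is polarized, for the signed Poincar\'e pairing, by multiplication by any K\"ahler class $\omega$ \cite{C}. By \cite[Lemma 3.12]{CKS}, $e^{\sqrt{-1}\,\omega}F$ is a polarized Hodge structure of weight $N$ on $H$.

Choose an orthogonal basis of each space of primitive classes of type $(a,b)$. The Lefschetz strings generated by the basis vectors are mutually orthogonal, both for $\|\cdot\|_\omega$ and for the Hodge norm of $e^{\sqrt{-1}\,\omega}F$. On each string, both norms are determined by the norm of the generator, through formulas depending only on $N$, $a$ and $b$. The two norms are therefore equivalent, with constants depending only on $N$.

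Since $\xi$ is nef, the class $y\xi+\eta$ is K\"ahler for all $y\geq 0$. Hence
$$z\mapsto e^{z\xi+\sqrt{-1}\,\eta}F,\qquad \operatorname{Im}z>0,$$
is a polarized variation of Hodge structure on the punctured disc, with unipotent monodromy $e^\xi$. Let $W$ be the weight filtration of the nilpotent operator $\xi$, centered at 0. By \cite[Theorem 6.6]{S}, a vector of $W_m$ has squared Hodge norm $O(y^m)$ at $z=\sqrt{-1}\,y$.

The vanishing $\xi^{\nu+1}=0$ implies $W_{\nu-1}=\ker\xi^\nu$. Therefore
$$\|\alpha\|^2_{y\xi+\eta}=O(y^{\nu-1}).$$
Set $y=1/\epsilon$, and apply the scaling rule $\|\alpha\|^2_{\epsilon\omega}=\epsilon^{N-k}\|\alpha\|^2_\omega$.
\end{proof}

\subsection{Metrics}
The form $\xi_0$ may be singular along the boundary. The following approximation suffices for our purposes.

\begin{Lemma}\label{L2}
Let $Z\subset X^\circ$ be compact, and let $\epsilon>0$. The class $\xi+\epsilon\eta$ contains a K\"ahler form $\omega_\epsilon$ satisfying
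$$\xi_0+\tfrac{\epsilon}{2}\eta\ \leq\ \omega_\epsilon\ \leq\ \xi_0+\tfrac{3\epsilon}{2}\eta\qquad\text{on } Z.$$
\end{Lemma}

\begin{proof}
Let $\beta$ be the Chern form of $h_0$, so $\xi_0=\beta+dd^c\varphi$. Since $L$ is nef, there is a smooth function $\chi$ on $X$ with $\beta+dd^c\chi\geq-\frac{\epsilon}{2}\eta$.

The form $dd^c\log|s|^2$ on $X^\circ$ extends smoothly to $X$. Choose $c>0$ so small that $c\,dd^c\log|s|^2$ lies between $\pm\frac{\epsilon}{2}\eta$, and let
$$\varphi'=\varphi+c\log|s|^2.$$
Then $\beta+dd^c\varphi'\geq-\frac{\epsilon}{2}\eta$ on $X^\circ$, and $\varphi'$ tends to $-\infty$ at the boundary.

Let $u$ be a regularized maximum of $\varphi'$ and $\chi-C$. For a large constant $C$, the function $u$ equals $\varphi'$ near $Z$. It equals $\chi-C$ near the boundary, so it is smooth on $X$. It satisfies $\beta+dd^cu\geq-\frac{\epsilon}{2}\eta$ everywhere. We take $\omega_\epsilon=\beta+dd^cu+\epsilon\eta$.
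\end{proof}

\subsection{Proof of Theorem \ref{T2}}
The manifold $U$ is orientable of dimension $2n$. We may assume $\alpha$ has degree $k\leq 2n$. Let $\zeta$ be a closed $(2n-k)$-form on $U$ with compact support. Let $\mu$ be a top form on $B$ with compact support and integral 1. By Poincar\'e duality on $U$, we must show the vanishing of
$$I=\int_{U\times B}\Phi^*\alpha\wedge\zeta\wedge\mu.$$

Let $Z$ be the image of the support of $\zeta\wedge\mu$, and let $\omega_\epsilon$ be given by Lemma \ref{L2}. On the support, $\Phi^*\xi_0$ has constant rank $\nu$ and kernel $TU$. With respect to $\Phi^*\omega_\epsilon$, we obtain three uniform estimates there:
\begin{enumerate}
\item[$\bullet$] $|\zeta|^2=O(\epsilon^{-(2n-k)})$, since $\omega_\epsilon\geq\frac{\epsilon}{2}\eta$,
\item[$\bullet$] $|\mu|^2=O(1)$, since $\omega_\epsilon\geq\xi_0$ and $\mu$ is a product of covectors which annihilate the kernel of $\Phi^*\xi_0$,
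\item[$\bullet$] the volume form is $O(\epsilon^n)$, since $\omega_\epsilon\leq\xi_0+\frac{3\epsilon}{2}\eta$.
\end{enumerate}
The squared $L^2$ norm of $\zeta\wedge\mu$ is therefore $O(\epsilon^{k-n})$.

We compute $I$ with the $\omega_\epsilon$-harmonic representative of $\alpha$. The fibers of $\Phi$ on the support have bounded cardinality. By the Cauchy--Schwarz inequality and Lemma \ref{L1},
$$|I|^2=O(\epsilon^{\,n-k+1})\cdot O(\epsilon^{\,k-n})=O(\epsilon).$$
Since $I$ is independent of $\epsilon$, we conclude $I=0$. \qed

\section{The Hodge bundle}

\subsection{Top powers}
Let $P\to Y$ be the bundle of lines in $\E^\vee$, and let
$$f:X\to Y$$
be $P$ for $r=1$ and $P\times_YP$ for $r=2$. Let $\xi_i$ be the class of $\mathcal{O}(1)$ on the $i^{th}$ factor, and let $\xi=\sum_i\xi_i$. The Hodge bundle is nef \cite{K}, so $\xi$ is nef. Let
$$\nu=\dim Q_r=\begin{cases}2g-1,& r=1,\\ 4g-3,& r=2.\end{cases}$$

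\begin{Lemma}\label{L3}
We have $\xi^\nu\xi_i=0$ for all $i$. For $\alpha\in H^*(Y)$,
$$\xi^\nu f^*\alpha=0\quad\Longleftrightarrow\quad\Lambda_r\,\alpha=0.$$
\end{Lemma}

\begin{proof}
Mumford's relation $c(\E)c(\E^\vee)=1$ yields $\lambda_g^2=0$ and
$$f_*\Big(\prod_{i=1}^r\xi_i^{\,g-1+a_i}\Big)=\prod_{i=1}^r\lambda_{a_i}.$$
Hence $f_*$ annihilates all monomials in the $\xi_i$ of degree greater than $\nu$, and $f_*\xi^\nu$ is a positive multiple of $\Lambda_r$. The monomials in the $\xi_i$ span $H^*(X)$ over $H^*(Y)$. Both claims now follow from Poincar\'e duality.
\end{proof}

\subsection{Curvature}
Let $X^\circ=f^{-1}(Y^\circ)$. The Hodge metric induces a metric on the line bundle of class $\xi$ over $X^\circ$. Let $\xi_0$ be its Chern form. The Hodge metric and its dual grow at most like powers of $|\log|s||$ at the boundary \cite{CKS,S}, so the growth condition of Section \ref{nef} holds.

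Over $Y^\circ$, we have $\E^\vee=H^{0,1}$. Complex conjugation identifies $X^\circ$, as a real manifold, with the space of tuples of Section \ref{leaves}.

\begin{Lemma}\label{L4}
The form $\xi_0$ is semipositive, and its kernel is $\ker d\rho$.
\end{Lemma}

\begin{proof}
The kernel of a sum of semipositive forms is the intersection of the kernels, so we may assume $r=1$. On smooth sections of $H^{0,1}$, the flat connection of $\V$ decomposes as
$$\mathsf{D}=\nabla+\vartheta,$$
where $\nabla$ is the Chern connection and $\vartheta$ is a $(0,1)$-form with values in $\operatorname{Hom}(H^{0,1},H^{1,0})$.

Let $e$ be a local holomorphic generator of $\mathcal{O}(-1)\subset f^*\E^\vee$, and let $T$ be a tangent vector of type $(1,0)$. Griffiths' curvature formula gives
$$\partial_T\partial_{\overline{T}}\log\|e\|^2=\frac{\|(\nabla_Te)^\perp\|^2+\|\vartheta_{\overline{T}}\,e\|^2}{\|e\|^2},$$
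where $\perp$ denotes the component orthogonal to $e$. The left side is a positive multiple of the value of $\xi_0$ on $T$.

Since $\nabla_{\overline{T}}e=0$, the right side vanishes exactly when $\mathsf{D}_{T+\overline{T}}\,e$ is proportional to $e$. Equivalently, the line spanned by $\overline{e}$ is flat in the direction $T+\overline{T}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We may assume $K$ is connected. Let $\widetilde{X}\to X^\circ$ be the covering determined by the kernel of the monodromy of $\V$. The period map $\rho:\widetilde{X}\to Q_r$ is globally defined.

By conditions (i)--(iii), $\gamma$ lifts to a map into a single fiber of $\rho$, with image in the open set where $\rho$ is a submersion. Let $U$ be a relatively compact neighborhood of the image in the regular part of the fiber. Lifting the coordinate vector fields of $Q_r$, we obtain a local diffeomorphism
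$$U\times B\to\widetilde{X}$$
over a small ball $B\subset Q_r$. By Lemma \ref{L4}, its composition with the covering map is a box.

If $\Lambda_r\alpha=0$, then $\xi^\nu f^*\alpha=0$ by Lemma \ref{L3}. By Theorem \ref{T2}, $\alpha$ vanishes on $U$, and hence on $K$. \qed

\subsection{Lefschetz property}
Let
$$G^*_r(Y)=H^*(Y,\Q)/\operatorname{Ann}(\Lambda_r),\qquad n=\dim X-\nu.$$
So $n=\dim Y-g$ for $r=1$, and $n=\dim Y-2g+1$ for $r=2$.

\begin{Proposition}\label{P1}
For every ample class $A$ on $Y$ and $k\leq n$, the map
$$A^{n-k}:G_r^k(Y)\to G_r^{2n-k}(Y)$$
is an isomorphism.
\end{Proposition}

\begin{proof}
We use the descent lemma of Cattani--Kaplan--Schmid and Kashiwara--Kawai, in the form given in \cite{C}. If $H$ is a polarized Hodge--Lefschetz module of weight $N$ and $\xi$ lies in the closure of the polarizing cone, then $H/\ker\xi$ is a Hodge--Lefschetz module of weight $N-1$, polarized by the same cone.

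After $\nu$ applications, $H^*(X)/\ker\xi^\nu$ satisfies hard Lefschetz about degree $n$ for the ample class $\xi+f^*A$. By Lemma \ref{L3}, this quotient is $G_r^*(Y)$, and $\xi$ acts on it by zero.
\end{proof}

For example, Proposition \ref{P1} and \cite[Theorem 2]{P} show that $\kappa_1^{\,2g-3+m-2d}$ acts injectively on $\kappa^d(M^c_{g,m})$ for $m>0$ and $2d\leq 2g-3+m$.

\section{Cycles via chains of elliptic curves}\label{chains}

\subsection{Chains}
For $\tau_i$ near $\sqrt{-1}$, let $E_i=\C/(\Z+\tau_i\Z)$. Let
$$K=(\mathbb{R}/\Z)^{g-1}.$$
A point $\phi\in K$ determines points $z_i=\phi_i+\frac{1}{2}\sqrt{-1}\in E_i$ for $i<g$. We glue $z_i\in E_i$ to $0\in E_{i+1}$, and place the marking at $0\in E_1$. With all $\tau_i$ equal to $\sqrt{-1}$, we obtain a map
$$\gamma_0:K\to M^c_{g,1}.$$

\begin{Proposition}\label{P2}
The map $\gamma_0$ is homotopic in $M^c_{g,1}$ to a map $\gamma:K\to M_{g,1}$ which satisfies conditions {\em (i)--(iii)} for $r=2$.
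\end{Proposition}

\begin{proof}
Let $w_i$ be the flat coordinate on $E_i$. We smooth the nodes by the plumbing
$$(w_i-z_i)\,w_{i+1}=t_i,\qquad 1\leq i<g.$$
For small $t$, the result is a family of curves with parameters $(\phi,\tau,t)$. Its local system $\V$ is trivialized by the standard homology bases of the $E_i$.

The period matrix $\Omega$ is smooth in $\phi$ and holomorphic in $(\tau,t)$. If $t_k=0$, it is block diagonal with blocks of sizes $k$ and $g-k$. The variational formula at a separating node \cite[Chapter III]{Fay} gives
\begin{equation}\label{period}
\Omega=\operatorname{diag}(\tau)+c\sum_{k=1}^{g-1}t_k\,(e_{k,k+1}+e_{k+1,k})+O(|t|^2),
\end{equation}
where $c\neq0$ is a constant and the $e_{i,j}$ are the matrix units.

Let $\mathbf{a}=(1,\ldots,1)$ and $\mathbf{b}=(1,2,\ldots,g)$. Let
$$\Gamma_k=\sum_{i\leq k<j}(j-i)\,\Omega_{ij},\qquad \Gamma_0=\Gamma_g=0.$$
Since $\Omega$ is symmetric,
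\begin{equation}\label{second}
(\Omega\mathbf{b})_k=k\,(\Omega\mathbf{a})_k+\Gamma_k-\Gamma_{k-1}.
\end{equation}
Consider the maps
$$\Psi_\phi(\tau,t)=(\Omega\mathbf{a},\Gamma_1,\ldots,\Gamma_{g-1})\in\C^{2g-1}.$$
We have $\Psi_\phi(\tau,0)=(\tau,0)$, and $\Gamma_k=ct_k+O(|t|^2)$ by \eqref{period}. So the differential of $\Psi_\phi$ is invertible at $t=0$.

Let $\tau^0=(\sqrt{-1},\ldots,\sqrt{-1})$. By the inverse function theorem and the compactness of $K$, for small $\epsilon\geq0$ the equation
$$\Psi_\phi(\tau,t)=(\tau^0,\epsilon,\ldots,\epsilon)$$
has a unique solution near $(\tau^0,0)$, continuous in $(\phi,\epsilon)$. We obtain a homotopy $\gamma_\epsilon$ starting at $\gamma_0$.

Fix $\epsilon>0$, and let $\gamma=\gamma_\epsilon$. Since $\Gamma_k$ vanishes when $t_k=0$, all the curves of $\gamma$ are nonsingular. By \eqref{second}, both $\Omega\mathbf{a}$ and $\Omega\mathbf{b}$ are constant along $\gamma$. The differentials $v_1$ and $v_2$ with periods $(\mathbf{a},\Omega\mathbf{a})$ and $(\mathbf{b},\Omega\mathbf{b})$ therefore satisfy (ii).

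Variation of the lines $[\mathbf{a}]$ and $[\mathbf{b}]$ gives $2g-2$ independent directions in $Q_2$. Variation of $(\tau,t)$ gives $2g-1$ more, since $d\Psi_\phi$ is invertible. The total is $\dim Q_2$, which proves (iii).
\end{proof}

\subsection{Generating functions}
Let $\mathsf{s}\subset\mathcal{C}$ be the marked section, and let $\varkappa=\frac12c_1(\omega_\pi)+[\mathsf{s}]$. Define
$$p_n=\frac{\pi_*(\ell^{\,n+1})}{(n+1)!},\qquad q_n=\frac{\pi_*(\varkappa\,\ell^{\,n})}{n!}.$$
Then $q_0=g$, and $q_n=\kappa_{0,n}/(2\cdot n!)$ for $n\geq1$. The ring $R^*(J)$ is generated by the $p_n$ and $q_n$ for $n\geq 1$, together with
\begin{equation}\label{extra}
\psi\quad\text{and}\quad\kappa_{a,b}\ \ (a\geq1).
\end{equation}

Let $\mathsf{S}=\Q[p_1,p_2,\ldots,q_1,q_2,\ldots]$ be the free polynomial ring, graded by codimension. Here $p_n$ and $q_n$ both have codimension $n$. A linear function $\mathsf{f}:\mathsf{S}\to\Q$ which vanishes in high codimension is determined by
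$$\mathsf{F}_{\mathsf{f}}=\sigma^g\cdot\mathsf{f}\Big(\exp\sum_{n\geq1}(u_{n+1}p_n+b_nq_n)\Big),$$
an element of the ring
$$\mathsf{A}=\Q[\sigma^{\pm1},u_2,u_3,\ldots,b_1,b_2,\ldots].$$
In terms of the series
$$\mathsf{U}(t)=\sum_{n\geq2}u_n\frac{t^n}{n!},\qquad \mathsf{B}(t)=\sum_{n\geq1}b_n\frac{t^n}{n!},$$
the exponent is $\pi_*\big(\mathsf{U}(\ell)+\varkappa\,\mathsf{B}(\ell)\big)$. Define a derivation of $\mathsf{A}$ by
$$\partial=\sigma\Big(b_1\sigma\frac{\partial}{\partial\sigma}+\sum_{n\geq1}b_{n+1}\frac{\partial}{\partial b_n}+\sum_{n\geq2}u_{n+1}\frac{\partial}{\partial u_n}\Big).$$

\subsection{Integrals}
The Jacobian of multidegree 0 line bundles extends $J$ over $M^c_{g,1}$, and the generators of $R^*(J)$ extend by the same formulas. The pull-back of the Jacobian by $\gamma_0$ is the real torus
$$\mathsf{T}_g=K\times E_1^\vee\times\cdots\times E_g^\vee.$$
A homology class of $\mathsf{T}_g$ defines a linear function on $\mathsf{S}$, and hence an element of $\mathsf{A}$.

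\begin{Proposition}\label{P3}
The classes \eqref{extra} vanish in $H^*(\mathsf{T}_g,\Q)$. Every word of length $g$ in the three operators
$$\sigma,\qquad\sigma u_2,\qquad\partial,$$
applied to $1\in\mathsf{A}$, is the generating function of a homology class of $\mathsf{T}_g$.
\end{Proposition}

\begin{proof}
The cotangent line at the marking is constant, so $\psi=0$. On each component $E_i\times\mathsf{T}_g$ of the universal curve, $c_1(\omega_\pi)$ is a sum of disjoint sections with trivial normal bundles. Hence $c_1(\omega_\pi)^2=0$, which proves the first claim.

We prove the second claim by induction on $g\geq1$. Let $\ell_1\in H^1(E_1)\otimes H^1(E_1^\vee)$ be the Poincar\'e class. The integral of $\ell_1^2/2$ over $E_1$ is $-[\mathrm{pt}]$, and $\ell_1^3=0$. For $g=1$, the point and the fundamental class of $E_1^\vee$ yield $\sigma$ and $-\sigma u_2$, while $\partial1=0$.

For $g>1$, write the chain as $E_1\cup C'$, so
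$$\mathsf{T}_g=(\mathbb{R}/\Z\times E_1^\vee)\times\mathsf{T}_{g-1}.$$
We use primes for the classes of $C'$, marked at the node. Let
$$e\in H^2(\mathbb{R}/\Z\times E_1^\vee)$$
be the restriction of $\ell_1$ to the section $z_1$. It is the product of a generator of $H^1(\mathbb{R}/\Z)$ with a nonzero class of $H^1(E_1^\vee)$. In particular, $e^2=0$.

The class $\ell$ equals $\ell_1$ on $E_1$ and $\ell'+e$ on $C'$. The class $\varkappa$ equals $[0]+\frac12[z_1]$ on $E_1$ and $\varkappa'-\frac12[\mathsf{s}']$ on $C'$. The two contributions of the node cancel, and $\mathsf{B}(0)=0$. Therefore
\begin{equation}\label{recursion}
\pi_*\big(\mathsf{U}(\ell)+\varkappa\mathsf{B}(\ell)\big)=-u_2[\mathrm{pt}]+\pi'_*\big(\mathsf{U}(\ell'+e)+\varkappa'\mathsf{B}(\ell'+e)\big).
\end{equation}
Since $\pi'_*\ell'=0$ and $q_0'=g-1$, the coefficient of $e$ on the right side is
$$(g-1)b_1+\sum_{n\geq1}(u_{n+2}\,p'_n+b_{n+1}\,q'_n).$$

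Let $\mathsf{F}'$ be the generating function of a homology class of $\mathsf{T}_{g-1}$. We take the product of this class with three cycles of $\mathbb{R}/\Z\times E_1^\vee$:
\begin{enumerate}
\item[$\bullet$] a point,
\item[$\bullet$] a copy of $E_1^\vee$,
\item[$\bullet$] the product of $\mathbb{R}/\Z$ with a circle in $E_1^\vee$, chosen so that $\int e=1$.
\end{enumerate}
By \eqref{recursion}, the generating functions of the products are $\sigma\mathsf{F}'$, $-\sigma u_2\mathsf{F}'$ and $\partial\mathsf{F}'$ respectively.
\end{proof}

\section{Rank analysis}\label{rank}

\subsection{Relations on a fiber}
Fix a nonsingular pointed curve $C$ of genus $g$. The classes \eqref{extra} vanish in $A^*(\operatorname{Jac}C)$, since $c_1(\omega_C)^2=0$. Let
$$\mathsf{N}_C=\ker\big(\mathsf{S}\to A^*(\operatorname{Jac}C)\big).$$

\begin{Proposition}\label{P4}
Every linear function on $\mathsf{S}$ which vanishes on $\mathsf{N}_C$ is defined by a homology class of $\mathsf{T}_g$.
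\end{Proposition}

Polishchuk \cite{Po} proved that the operator
\begin{multline*}
\mathcal{D}=\frac12\sum_{m,n\geq1}\binom{m+n}{n}p_{m+n-1}\frac{\partial^2}{\partial p_m\partial p_n}\\
+\sum_{m,n\geq1}\binom{m+n-1}{n}q_{m+n-1}\frac{\partial^2}{\partial q_m\partial p_n}-\sum_{n\geq1}q_{n-1}\frac{\partial}{\partial p_n},
\end{multline*}
with $q_0=g$, preserves $\mathsf{N}_C$. Up to sign, it induces the lowering operator of the Lefschetz $\mathfrak{sl}_2$ on the Chow ring.

Applying $\mathcal{D}$ to the exponential, we find
\begin{equation}\label{transpose}
\mathsf{F}_{\mathsf{f}\circ\mathcal{D}}=\delta\,\mathsf{F}_{\mathsf{f}},
\end{equation}
where $\delta$ is the derivation of $\mathsf{A}$ defined coefficientwise by
\begin{equation}\label{delta}
\delta\mathsf{U}=\tfrac12\,\mathsf{U}_t^2,\qquad \delta(\log\sigma+\mathsf{B})=\mathsf{B}_t\mathsf{U}_t-\mathsf{U}_{tt}.
\end{equation}
The subscripts denote derivatives in $t$.

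\subsection{Arcs}
Both $\partial$ and $\delta$ become linear in suitable coordinates. Define a formal plane arc $(x(s),y(s))$ by
\begin{equation}\label{arc}
x(0)=0,\qquad\frac{dx}{ds}=\sigma e^{\mathsf{B}(x)},\qquad y=\mathsf{U}_t(x).
\end{equation}
Let $x_n,y_n\in\mathsf{A}$ be the $n^{th}$ derivatives of $x$ and $y$ at $s=0$.

\begin{Lemma}\label{L5}
The elements $x_n,y_n$ for $n\geq1$ are algebraically independent, and
$$\mathsf{A}=\Q[x_1^{\pm1},x_2,\ldots,y_1,y_2,\ldots].$$
They satisfy $x_1=\sigma$, $y_1=\sigma u_2$, and
$$\partial x_n=x_{n+1},\qquad\partial y_n=y_{n+1},\qquad\delta x_n=-y_n,\qquad\delta y_n=0.$$
\end{Lemma}

\begin{proof}
By \eqref{arc}, $\frac{d}{ds}=\sigma e^{\mathsf{B}(x)}\frac{d}{dx}$. The formulas for $x_1$, $y_1$ and $\partial$ follow from the chain rule. For $n\geq2$, they imply
$$x_n=\sigma^n(b_{n-1}+\cdots),\qquad y_n=\sigma^n(u_{n+1}+\cdots).$$
The omitted terms of $x_n$ involve only the $b_i$ with $i<n-1$. Those of $y_n$ involve only the $b_i$, and the $u_i$ with $i\leq n$. The change of variables is therefore triangular and invertible.

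Consider the shear $(x,y)\mapsto(x-\epsilon y,y)$. The data $\mathsf{U}^\epsilon,\mathsf{B}^\epsilon,\sigma^\epsilon$ of the sheared arc satisfy
$$\mathsf{U}^\epsilon_t(x-\epsilon y)=\mathsf{U}_t(x),\qquad
\sigma^\epsilon e^{\mathsf{B}^\epsilon(x-\epsilon y)}=\big(1-\epsilon\mathsf{U}_{tt}(x)\big)\,\sigma e^{\mathsf{B}(x)}.$$
Differentiation at $\epsilon=0$ yields exactly \eqref{delta}. Hence $\delta$ generates the shear.
\end{proof}

\subsection{Proof of Proposition \ref{P4}}
Let $\mathsf{f}$ vanish on $\mathsf{N}_C$. Then so does $\mathsf{f}\circ\mathcal{D}^{g+1}$. The ideal $\mathsf{N}_C$ contains all polynomials of codimension greater than $g$. The operator $\mathcal{D}^{g+1}$ annihilates all polynomials of codimension at most $g$. Hence $\mathsf{f}\circ\mathcal{D}^{g+1}=0$, and by \eqref{transpose},
$$\delta^{g+1}\mathsf{F}_{\mathsf{f}}=0.$$
By Lemma \ref{L5}, the expression $\mathsf{F}_{\mathsf{f}}(x_n-\epsilon y_n,\,y_n)$ is then a polynomial in $\epsilon$.

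If $\mathsf{F}_{\mathsf{f}}$ had a pole along $x_1=0$, this expression would have a pole along $x_1=\epsilon y_1$. So $\mathsf{F}_{\mathsf{f}}$ is a polynomial in the $x_n$ and $y_n$. Counting powers of $\sigma$, we see it is homogeneous of degree $g$ when $x_n$ and $y_n$ are given degree $n$.

As operators on $\mathsf{A}$,
$$x_{n+1}=[\partial,x_n],\qquad y_{n+1}=[\partial,y_n].$$
Every monomial of degree $g$ is therefore a linear combination of words of length $g$ in $x_1$, $y_1$ and $\partial$, applied to 1. Proposition \ref{P3} completes the proof. \qed

\section{Gorenstein conjecture}

\subsection{Proof of Theorem \ref{T3}}
Let $\Mb\to\Mb_{g,1}$ be a finite cover by a nonsingular projective variety which is \'etale over $M_{g,1}$ \cite{BP}. Let $M\subset\Mb$ be the interior, and let
$$\varpi:Y^\circ\to M$$
be the pull-back of $J$. The class $\theta=-p_1$ is relatively ample, and $\kappa_1$ is ample on $\Mb$. We take a projective closure of $Y^\circ$ over $\Mb$ and resolve along the boundary. The result is a compactification $Y\to\Mb$, as in Section \ref{leaves}, with an ample $\Q$-divisor $A$ which restricts to $\theta+m\kappa_1$ on $Y^\circ$ for some $m>0$.

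The kernel of $H^*(Y)\to H^*(Y^\circ)$ is spanned by classes pushed forward from the boundary, where $\Lambda_2$ vanishes. Hence
$$G=G_2^*(Y)$$
is a quotient of the image of $H^*(Y)$ in $H^*(Y^\circ)$, the lowest weight part of the cohomology. In particular, $\alpha$ has a well-defined class in $G$.

\subsubsection{Non-vanishing}
Write $\alpha$ as a polynomial of level $j$ in the generators. Let $\alpha_0\in\mathsf{S}$ be obtained by setting the generators \eqref{extra} to zero. By hypothesis, $\alpha_0\notin\mathsf{N}_C$ for some curve $C$. By Propositions \ref{P3} and \ref{P4}, $\alpha$ is nonzero on a homology class of $\mathsf{T}_g$.

A monomial $\prod x_{n_i}\prod y_{m_i}$ of degree $g$ defines a function supported in level
$$\sum(n_i-1)+\sum(m_i-1)\leq g-1.$$
Hence $j\leq g-1$.

The Jacobian is a topologically trivial bundle of tori along the homotopy of Proposition \ref{P2}. So $\mathsf{T}_g$ is homotopic to the pull-back of $J$ by $\gamma$. A finite cover of the latter maps to $Y^\circ$. The map is 2-isoperiodic, since $Y^\circ\to M_{g,1}$ is smooth. As $\alpha$ is nonzero on the cover, Theorem \ref{T1} gives
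\begin{equation}\label{nonzero}
\alpha\neq0\in G.
\end{equation}

\subsubsection{Powers of $\kappa_1$}
The endomorphisms of $Y^\circ$ given by multiplication by integers split the Leray filtration:
$$H^*(Y^\circ)=\bigoplus_{i,j}H^j(M,\wedge^i\V).$$
The index $j$ is the level. The classes $\theta$ and $\kappa_1$ have bidegrees $(i,j)=(2,0)$ and $(0,2)$.

The pairing $\int_Y\Lambda_2\,\beta\beta'$ depends only on $\varpi_*(\beta\beta')$. So it matches bidegree $(i,j)$ only with $(2g-i,\,2g-2-j)$. Hence $G$ inherits the bigrading, and $G_{i,j}$ is dual to $G_{2g-i,\,2g-2-j}$.

For $i\leq g$, the map
$$\theta^{g-i}:G_{i,j}\to G_{2g-i,\,j}$$
is surjective, by hard Lefschetz on the fibers of $\varpi$. By duality, it is also injective. So $\theta$ generates an action of $\mathfrak{sl}_2$ on $G$. The action commutes with $\kappa_1$, since $\kappa_1$ commutes with $\theta$ and preserves $i$.

We may therefore decompose $G$ as a direct sum of tensor products $S\otimes S'$, where $S$ is a $\theta$-string centered at $i=g$ and $S'$ is a $\kappa_1$-string. Suppose $S'$ is centered at level $j_0$. By the Clebsch--Gordan rule, all the strings of $\theta+m\kappa_1$ in $S\otimes S'$ are centered in degree $g+j_0$.

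By Proposition \ref{P1}, all the strings of $A$ in $G$ are centered in degree
$$\dim Y-2g+1=2g-1.$$
Hence $j_0=g-1$ for every summand. It follows that $\kappa_1^{\,g-1-j}$ is injective on the level $j$ part of $G$ for $j\leq g-1$. Together with \eqref{nonzero}, this proves Theorem \ref{T3}. \qed

\subsection{Further directions}\label{further}
Theorem \ref{T1} controls the annihilator of $\Lambda_r$ in the full cohomology. The radical of the socle pairing on the tautological ring could be larger. The difference would disappear with a positive answer to the following question.

\begin{Question}
Is the product of $\lambda_g\lambda_{g-1}$ with every cohomology class on $\Mb_{g,n}$ equal to its product with a tautological class? Does the same hold for $\lambda_g$?
\end{Question}

By Proposition \ref{P1}, the Gorenstein quotients of the tautological rings would then satisfy hard Lefschetz.

The Hodge classes vanish on every cycle to which Theorem \ref{T1} applies, since $\V$ is trivial there. To detect them, one needs cycles which are spread over the noncompact leaves.

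\begin{Question}
Is multiplication by $\lambda_g\lambda_{g-1}$ injective on $R^d(M_g)$ for all $2d\leq g-2$?
\end{Question}

\end{document}
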